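# Finn's starting problem for 2D compressible viscous flow past an obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the barotropic compressible Navier–Stokes equations outside a planar obstacle, with the no-slip condition and a small nonzero velocity at infinity. We prove that the steady flow is asymptotically stable under perturbations that are small in $H^2$, with no weight, extra integrability or symmetry assumption. We also prove that this flow is attained when the obstacle is set in motion in a gas at rest, which answers Finn's starting problem for a viscous gas in the plane. The Hardy inequality cannot control the wake, and we replace it by a space-time estimate valid for both vortical and acoustic modes. The infinite-energy part of the starting process is described by an incompressible flow and a damped sound wave in the whole plane.

*MSC 2020:* 35Q30, 35B35, 35B40, 76N10.

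## 1. Introduction

### 1.1. Background and motivation

Let $\mathcal O\subset\mathbb R^2$ be a nonempty bounded simply connected smooth domain, and let $\Omega=\mathbb R^2\setminus\overline{\mathcal O}$. We consider the system
$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\qquad (t,x)\in\mathbb R^+\times\Omega,\\
\rho(u_t+u\cdot\nabla u)-Lu+\nabla P(\rho)=0,\\
u|_{\partial\Omega}=0,\qquad (\rho,u)\to(1,ae_1)\ \text{ as }|x|\to\infty,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}\tag{1.1}
$$
Here $\rho$ is the density, $u$ is the velocity, $a>0$, and $L=\Delta+\lambda\nabla\operatorname{div}$ with $\lambda\ge0$. The pressure $P$ is smooth on $(0,\infty)$ and $P'(1)=1$. Thus the far-field density, the sound speed and the shear viscosity have been normalized to one.

System (1.1) describes a long cylinder moving through a viscous gas, in the frame of the cylinder. A steady solution is physically relevant only if it is stable and can be produced from rest. The second requirement is the *starting problem*, which Finn [3] posed in 1965 for liquids. Steady plane flows of a gas have been known since the work of Galdi, Novotný and Padula [7]. We address the following question.

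**Is the steady plane flow of a viscous gas past an obstacle stable, and does it develop when the obstacle is set in motion?**

There are three obstructions.

First, the steady velocity approaches $ae_1$ only like $|x|^{-1/2}$ in the wake. The Hardy inequality in $\Omega$ controls coefficients of size $(|x|\log|x|)^{-1}$, so the usual energy estimate does not close.

Second, the wake is not square integrable. The state of rest is therefore not a finite-energy perturbation of the steady flow.

Third, the continuity equation has no smoothing effect and the system carries sound waves. Contraction arguments in weighted $L^\infty$ spaces, which are natural for liquids, do not apply directly.

### 1.2. Formulation and main result

We first recall related work. For liquids in three dimensions, the starting problem was solved by Galdi, Heywood and Shibata [6]. Extensions are due to Hishida and Maremonti [8], Takahashi [19] and Palma [16], who records the planar problem as open. In the plane, Finn and Smith [4] constructed steady incompressible flows at small Reynolds number. Maekawa [12] proved their stability for perturbations that are small in a weighted $L^\infty$ norm. Watanabe [21] recently obtained unweighted $L^2$ stability for forced incompressible flows near a uniform stream in the whole plane, without an obstacle.

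For gases in three dimensions, Matsumura and Nishida [13] proved the stability of motionless states in exterior domains. Shibata and Tanaka [17] treated steady flows in $\mathbb R^3$, and Deguchi [1] treated exterior flows with zero velocity at infinity. For plane flow past an obstacle, [7] and Dutto and Novotný [2] give the existence and spatial decay of steady solutions. We know of no stability or attainability theorem for these flows.

Set
$$\sigma=\rho-1,\quad U=u-ae_1,\quad m=\rho U,\quad \Phi=(\sigma,m),\quad D=\partial_t+a\partial_1,\quad \nu=1+\lambda .$$
Write $\mathbb S v=\nabla v+\lambda(\operatorname{div}v)I$, $\ \mathcal A\Phi=(\operatorname{div}m,\nabla\sigma)$, and $P_2(\sigma)=P(1+\sigma)-P(1)-\sigma$. The equations in (1.1) become
$$
\mathcal L\Phi:=(D+\mathcal A)\Phi-(0,Lm)=(0,\operatorname{div}\mathcal N(\Phi)),\tag{1.2}
$$
where
$$
\mathcal N=\mathcal N_0-\mathbb S\mathcal N_1,\qquad \mathcal N_0(\Phi)=-\frac{m\otimes m}{1+\sigma}-P_2(\sigma)I,\qquad \mathcal N_1(\Phi)=\frac{\sigma m}{1+\sigma}.
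$$
We measure steady flows with
$$
\eta=|\log a|^{-1/2},\qquad \|\sigma\|_{\mathcal Y}=\|\sigma\|_{L^3}+\|\nabla\sigma\|_{H^2},\qquad \|U\|_{\mathcal V}=\|\nabla U\|_{H^3}+a^{2/3}\|U\|_{L^{3,\infty}} .
$$
A solution is called *strong* if, on compact time intervals, $\inf\rho>0$ and
$$(\rho-\rho_0,u-u_0)\in C_tH^2,\qquad \nabla u\in L^2_tH^2,\qquad u_t\in C_tL^2\cap L^2_tH^1 .$$

**Theorem 1.1.** *There are positive constants $a_0,\epsilon_0,A,C$, depending only on $\Omega,\lambda,P$, such that the following holds for $0<a\le a_0$.*

(i) *Problem (1.1) has exactly one steady solution $(\rho_s,u_s)$ with*
$$\|\rho_s-1\|_{\mathcal Y}+\|u_s-ae_1\|_{\mathcal V}\le A\eta a. \tag{1.3}$$

(ii) *(Stability.) Suppose that $u_0|_{\partial\Omega}=0$ and $\epsilon:=\|(\rho_0-\rho_s,u_0-u_s)\|_{H^2}\le\epsilon_0$. Then (1.1) has a unique global strong solution. It satisfies*
$$
\sup_{t\ge0}\|(\rho-\rho_s,u-u_s)\|_{H^2}^2+\int_0^\infty\big(\|\nabla(\rho-\rho_s)\|_{H^1}^2+\|\nabla(u-u_s)\|_{H^2}^2\big)dt\le C\epsilon^2,
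$$
*and $\|(\rho-\rho_s,u-u_s)(t)\|_{H^2}\to0$ as $t\to\infty$.*

(iii) *(Attainability.) Suppose that $u_0|_{\partial\Omega}=0$ and $\|(\rho_0-1,u_0-ae_1)\|_{H^2}\le\epsilon_0$. Then (1.1) has a unique global strong solution, and for every $3<q\le\infty$,*
$$
\lim_{t\to\infty}\big(\|(\rho-\rho_s,u-u_s)(t)\|_{L^q}+\|\nabla(\rho-\rho_s,u-u_s)(t)\|_{H^1}\big)=0. \tag{1.4}
$$

In Finn's formulation the body has velocity $-a\vartheta(t)e_1$, where $\vartheta\in C^2([0,\infty))$, $\vartheta(0)=0$, and $\vartheta=1$ for $t\ge T_0$. The momentum equation then has the right-hand side $\rho a\vartheta'e_1$, and the velocity at infinity is $a\vartheta e_1$.

**Corollary 1.2.** *For every such $\vartheta$ and all sufficiently small $a>0$, the flow with $(\rho_0,u_0)=(1,0)$ is global and satisfies (1.4).*

**Remark 1.3.** The new statements are (ii), (iii) and Corollary 1.2. Part (i) is a variant of the theorem in [7]. We prove it because we need the particular bound (1.3).

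**Remark 1.4.** The radius $\epsilon_0$ does not shrink as $a\to0$. By (1.4) and the trace theorem, the drag and lift converge to their steady values. We do not claim a rate of convergence.

### 1.3. Decay mechanism and construction of the energy functional

We compare the solution with a background $(\bar\rho,\bar u)$. This is the steady flow in (ii) and an approximate solution in (iii). Put
$$z=(\theta,v)=(\rho-\bar\rho,\,u-\bar u).$$
The proof rests on three observations.

• **Space-time integrability produced by the stream.** The critical quantity is $\iint|u_s-ae_1|^2|z|^2\,dx\,dt$, which the dissipation does not control. However, no long wave is at rest relative to the body: vortical modes travel at speed $a$, and acoustic modes at speed at least $1-a$. This yields a bound for $z$ in
$$\mathcal X=L^{6,2}_xL^2_t,$$
where the time norm is taken first. That bound matches a wake in $L^{3,\infty}$ exactly.

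Zhu [22] carries weighted space-time integrals in the energy, in place of an unavailable $L^2_tL^\infty_x$ bound, for planar compressible MHD. We use the same device. Our estimate is proved by Fourier transformation in time, as in Kato's smoothing theory [11]. Space-time $L^2$ bounds for products with an $L^{3,\infty}$ field are also used in [21] for the incompressible equations.

• **Dissipation of two second derivatives of the density.** The effective viscous flux gives a damped transport equation for $\Delta\theta$. Together with one tangential estimate, this controls all of $\nabla^2\theta$. The argument is a short version of the method of [13].

• **The infinite-energy part of the starting process.** Modulo $L^2$, the steady flow is the sum of an incompressible wake and a pressure dipole. We follow the formation of the wake with a nonlinear incompressible flow in $\mathbb R^2$, and that of the dipole with a linear sound wave. A similar splitting near a constant state appears in Hoff and Zumbrun [9]. The remainder has small finite energy.

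Accordingly, on a time interval $(0,T)$ we define
$$
\begin{aligned}
\mathcal E_0&=\|z\|_{L^\infty L^2}^2+\|\nabla v\|_{L^2L^2}^2,\\
\mathcal E_1&=\|z\|_{L^\infty H^2}^2+\|v_t\|_{L^\infty L^2}^2+\|\nabla\theta\|_{L^2H^1}^2+\|\nabla v\|_{L^2H^2}^2+\|z_t\|_{L^2H^1}^2,\\
\mathcal E_2&=a^{2/3}\|z\|_{\mathcal X}^2,
\end{aligned}\tag{1.5}
$$
and $N=N(T)=(\mathcal E_0+\mathcal E_1+\mathcal E_2)^{1/2}$.

## 2. Preliminaries

### 2.1. Notations

We write $\|\cdot\|_q$ and $\|\cdot\|_{q,s}$ for Lebesgue and Lorentz norms in space, and $L^qH^k=L^q(0,T;H^k)$. The symbol $\partial^\alpha$ denotes a derivative in $(t,x)$, while $\nabla$ acts in $x$ only. We set $\langle x\rangle=1+|x|$ and $\operatorname{div}(f\otimes g)=\sum_j\partial_j(f_jg)$. The Leray projector on $\mathbb R^2$ is $\mathbb P$, and $\mathbb Q=I-\mathbb P$.

Fix $R$ with $\overline{\mathcal O}\subset B_R$, and fix $\chi\in C_c^\infty(B_{2R})$ equal to $1$ on $B_R$. Unless stated otherwise, functions on $\Omega$ are extended to $\mathbb R^2$ by a Sobolev extension operator that preserves constants. By Poincaré's inequality, it is bounded for the seminorms $\|\nabla\cdot\|_{H^k}$.

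Constants in $\lesssim$ never depend on $a$ or $T$. We always take $a$ small, and we use that every fixed positive power of $a$ is $\lesssim\eta$.

### 2.2. Basic propositions

We use the Hölder, Young and Hausdorff–Young inequalities in Lorentz spaces; see [15]. We also use the boundedness of Riesz transforms on $L^{q,s}_xL^2_t$ for $1<q<\infty$. With $\mathcal X'=L^{6/5,2}_xL^2_t$ and $B=B(x)$, Hölder's inequality gives
$$
\Big|\iint fg\Big|\lesssim\|f\|_{\mathcal X'}\|g\|_{\mathcal X},\quad
\|Bg\|_{L^2_{t,x}}\lesssim\|B\|_{3,\infty}\|g\|_{\mathcal X},\quad
\|Bg\|_{\mathcal X'}\lesssim\|B\|_{3,\infty}\|g\|_{L^2_{t,x}}. \tag{2.1}
$$
Comparing $g$ with its averages on unit balls gives
$$\|g\|_{L^\infty_xL^2_t}\lesssim\|g\|_{\mathcal X}+\|\nabla g\|_{L^2H^1}. \tag{2.2}$$
Mollifying at scale $\ell$ gives $\|f\|_4\lesssim\ell^{-1/6}\|f\|_{3,\infty}+\ell^{1/2}\|\nabla f\|_2$. Optimizing in $\ell$, and using the Sobolev inequality, we have
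$$\|f\|_4\lesssim\|f\|_{3,\infty}^{3/4}\|\nabla f\|_2^{1/4},\qquad \|f\|_\infty\lesssim\|f\|_4+\|\nabla f\|_{H^1}. \tag{2.3}$$

For $v$ constant on $\partial\Omega$ and $k\ge0$, the Lamé and Stokes regularity estimates [5, 13] read
$$
\begin{aligned}
\|\nabla v\|_{H^{k+1}}&\lesssim\|Lv\|_{H^k}+\|\nabla v\|_2,\\
\|\nabla v\|_{H^{k+1}}+\|\nabla\pi\|_{H^k}&\lesssim\|\Delta v-\nabla\pi\|_{H^k}+\|\operatorname{div}v\|_{H^{k+1}}+\|\nabla v\|_2 .
\end{aligned}\tag{2.4}
$$

We use the classical local theory (see [10, 20]) in the following form. Let $(\rho_*,u_*)$ be bounded, with $\nabla(\rho_*,u_*)\in H^2$. Assume that $u_0=u_*=0$ on $\partial\Omega$, $\inf\rho_0>0$, and $(\rho_0-\rho_*,u_0-u_*)\in H^2$. Then there is a unique local strong solution. It continues as long as $\|(\rho-\rho_*,u-u_*)\|_{H^2}+\|1/\rho\|_\infty$ stays bounded. In the usual iteration between the transport equation and the parabolic system, the reference state contributes only coefficients and a source in $H^2\times H^1$. The same applies in the setting of Corollary 1.2.

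Fix a smooth vector field $Z$, supported in $B_{2R}$, that equals $\partial_s$ near $\partial\Omega$. Here $(s,y)$ are the arclength and normal coordinates.

**Proposition 2.1.** *For $\theta\in H^2(\Omega)$,*
$$\|\nabla^2\theta\|_2\lesssim\|\Delta\theta\|_2+\|Z^2\theta\|_2+\|\nabla\theta\|_2 .$$

*Proof.* Away from the boundary, apply the identity $\|\nabla f\|_2^2=\|\operatorname{div}f\|_2^2+\|\operatorname{curl}f\|_2^2$ to a cutoff of $\nabla\theta$.

Near the boundary, subtract from $\theta$ its mean over a collar and multiply by a cutoff in $y$. Call the result $\phi$. We have $\Delta=\partial_y^2+c(s,y)\partial_s^2$ plus first-order terms. Hence the right-hand side controls $\partial_s^2\phi$ and $\partial_y^2\phi$ in $L^2$. Expand $\phi$ in a Fourier series in $s$. The half-line inequality $\|f'\|_2^2\le2\|f\|_2\|f''\|_2$ then gives $\|\partial_s\partial_y\phi\|_2^2\lesssim\|\partial_s^2\phi\|_2\|\partial_y^2\phi\|_2$. ∎

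To describe the wake, define
$$
d(t,x)=\sqrt t+|x-te_1|,\quad r(x)=\inf_{t\ge0}d(t,x),\quad \omega=1+r,\quad k_\beta(x)=\int_0^\infty d(t,x)^{-\beta}dt .
$$
Both $d$ and $r$ are subadditive.

**Proposition 2.2.** *We have $\langle x\rangle^{1/2}+|x_2|\lesssim\omega\le\langle x\rangle$. Moreover $\omega^{-1},k_2\in L^{3,\infty}$, $k_3\in L^{3/2,\infty}$, and*
$$
\int_{\ell\le|x|\le2\ell}\omega^{-\kappa}dx\lesssim\ell^{(3-\kappa)/2}\qquad(\kappa>1,\ \ell\ge1),\tag{2.5}
$$
$$
k_\beta*\omega^{-\kappa}\lesssim\omega^{4-\kappa-\beta}\qquad(2<\beta<4,\ \ 0<\kappa<3,\ \ \kappa+\beta>4).\tag{2.6}
$$

*Proof.* Clearly $r\le|x|$. If $r(x)<\ell$, then $-\ell<x_1<\ell+\ell^2$ and $|x_2|<\ell$. This gives the bounds on $\omega$, inequality (2.5), and $|\{r<\ell\}|\lesssim\ell^2(1+\ell)$.

Since $d\ge\max(r,\sqrt t,|t-x_1|)$, we have
$$k_\beta\lesssim r^{2-\beta}(1+r)^{-1}\quad(\beta>2),\qquad k_2\lesssim\min(r^{-1},1+k_{5/2}).$$
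The Lorentz bounds follow.

For (2.6), put $\ell=\omega(x)\le\omega(y)+r(x-y)$ and split the integral in $y$ into three regions.

- If $r(x-y)\le\ell/2$, then $\omega(y)\ge\ell/2$, and $\int_{r\le\ell}k_\beta\lesssim\ell^{4-\beta}$.
- If $\omega(y)\le\ell/2$, then $k_\beta(x-y)\lesssim\ell^{1-\beta}$, and $\int_{\omega\le\ell}\omega^{-\kappa}\lesssim\ell^{3-\kappa}$.
- Otherwise both quantities exceed $\ell/2$, and the integrand is $\lesssim r(x-y)^{1-\beta-\kappa}+\omega(y)^{1-\beta-\kappa}$.

Each region contributes $O(\ell^{4-\kappa-\beta})$. ∎

Let $K(t,x)$ be the kernel of $e^{t\Delta}\mathbb P$. It satisfies the classical bound $|\nabla^kK|\lesssim(\sqrt t+|x|)^{-2-k}$. For $\varepsilon\ge0$ put
$$E^\varepsilon(x)=\int_0^\infty e^{-\varepsilon t}K(t,x-ate_1)\,dt,\qquad E=E^0 .$$
This is the kernel of $(\varepsilon+a\partial_1-\Delta)^{-1}\mathbb P$. By scaling, $|E^\varepsilon|\lesssim k_2(ax)$ and $|\nabla E^\varepsilon|\lesssim ak_3(ax)$. Young's inequality gives, uniformly in $\varepsilon$,
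$$
\begin{gathered}
\|E^\varepsilon*(f+\operatorname{div}F)\|_{3,\infty}\lesssim a^{-2/3}\|f\|_1+a^{-1/3}\|F\|_{3/2,\infty},\\
\|E^\varepsilon*\operatorname{div}F\|_2\lesssim a^{-1/3}\|F\|_{6/5,2}.
\end{gathered}\tag{2.7}
$$

## 3. The space-time estimate

The following lemma replaces the Hardy inequality.

**Lemma 3.1.** *Let $0<a\le\frac12$ and $0<T\le\infty$. Suppose that $\psi\in C([0,T);L^2(\mathbb R^2))$ solves*
$$(D+\mathcal A)\psi=\operatorname{div}F+f_1+f_2 .$$
*Assume that $\nabla\psi,F,f_1,f_2\in L^2_{t,x}$, that $f_1$ is supported in $B_{2R}$, and that $f_2\in\mathcal X'$. Then*
$$
a^{1/3}\|\psi\|_{\mathcal X}\lesssim\|\psi(0)\|_2+\|(\nabla\psi,F,f_1)\|_{L^2_{t,x}}+a^{-1/3}\|f_2\|_{\mathcal X'} .
$$
*If $T=\infty$, then also $\|\psi(t)\|_2\to0$ as $t\to\infty$.*

*Proof.* Subtract $\Delta\psi$ from both sides. Put $F_1=F-\nabla\psi$ and $S(t)=e^{-t(a\partial_1+\mathcal A-\Delta)}$. Extend $F_1,f_1,f_2$ by zero outside $(0,T)$. On $(0,T)$, the function $\psi$ agrees with
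$$
\psi^\sharp(t)=e^{|t|\Delta}e^{-t(a\partial_1+\mathcal A)}\psi(0)+\int_{-\infty}^tS(t-s)(\operatorname{div}F_1+f_1+f_2)\,ds .
$$
The symbol of $\mathcal A$ is skew-Hermitian, with eigenvalues $0,\pm i|\xi|$. Define
$$\mu(\tau,\xi)=\max_{j\in\{0,\pm1\}}\big|i(\tau+a\xi_1+j|\xi|)+|\xi|^2\big|^{-1}.$$
Then $|\xi|^2\mu\le1$ and $\int|\xi|^2\mu^2d\tau\le3\pi$. The space-time Fourier transform of the first term in $\psi^\sharp$ is bounded by $2|\xi|^2\mu^2|\widehat{\psi(0)}|$. Therefore
$$
|\widehat{\psi^\sharp}|\lesssim\mu^{1/2}\big(|\xi|\mu|\widehat{\psi(0)}|+|\widehat F_1|\big)+\mu|\widehat f_1|+\mu|\widehat f_2| .\tag{3.1}
$$

Fix $\tau$ and $\ell>0$. The set $\{\mu>1/\ell\}$ lies in the disk $|\xi|<\sqrt\ell$. Its part with $j=0$ lies in a strip of width $2\ell/a$. Its parts with $j=\pm1$ meet each ray from the origin within an interval of length $4\ell$. Its measure is thus $\lesssim\min(\ell,\ell^{3/2}/a)$. Consequently, uniformly in $\tau$,
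$$
\|\mu\|_{L^{3/2,\infty}_\xi}\lesssim a^{-2/3},\qquad \|\mu^{1/2}\|_{L^{3,\infty}_\xi}+\|\mu\|_{L^{6/5}_\xi}\lesssim a^{-1/3}. \tag{3.2}
$$

Plancherel's theorem in time, Minkowski's inequality and the Hausdorff–Young inequality give
$$
\|\psi^\sharp\|_{\mathcal X}\lesssim\|\widehat{\psi^\sharp}\|_{L^2_\tau L^{6/5,2}_\xi},\qquad
\|\widehat f_2\|_{L^2_\tau L^{6,2}_\xi}\lesssim\|f_2\|_{\mathcal X'} .
$$
In the first bound, Minkowski's inequality is the triangle inequality in $L^{3,1}$. The second bound is the dual of the first. By compact support we also have $\|\widehat f_1\|_{L^2_\tau L^\infty_\xi}\lesssim\|f_1\|_{L^2_{t,x}}$. The estimate now follows from (3.1), (3.2) and Hölder's inequality in $\xi$.

The same argument shows that $\|S(t)^*\phi\|_{\mathcal X}\lesssim a^{-1/3}\|\phi\|_2$. If $T=\infty$ and $t>t_0$, duality and Duhamel's formula give
$$
\|\psi(t)\|_2\le\|S(t-t_0)\psi(t_0)\|_2+C\|1_{(t_0,\infty)}F_1\|_{L^2_{t,x}}+Ca^{-1/3}\|1_{(t_0,\infty)}(f_1+f_2)\|_{\mathcal X'} .
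$$
Let $t\to\infty$ and then $t_0\to\infty$. ∎

## 4. Construction of the steady flow

Following Novotný and Padula [14] and [7], we split the steady problem into an Oseen system and a transport equation.

**Lemma 4.1.** *Let $h|_{\partial\Omega}=0$. When the right-hand side of (4.2) is finite, the problem*
$$
a\partial_1U-\Delta U+\nabla\operatorname{div}U+\nabla G=\operatorname{div}F,\qquad\operatorname{div}(U+h)=0,\qquad U|_{\partial\Omega}=-ae_1\tag{4.1}
$$
*has a unique solution $(U,G)\in\mathcal V\times\mathcal Y$. It satisfies*
$$
\begin{aligned}
\|U\|_{\mathcal V}+\|G\|_{\mathcal Y}+\|\Delta G\|_{H^2}\lesssim{}&\eta a+\|F\|_2+a^{1/3}\|F\|_{3/2,\infty}\\
&+\|\operatorname{div}F\|_{H^3}+\|h\|_{\mathcal Y}+\|\operatorname{div}h\|_{H^3}.
\end{aligned}\tag{4.2}
$$

*Proof.* Extend $F$ and $h$ by zero. We seek $U=M-\mathbb Qh$ and $G=\pi+a(\mathbb Qh)_1$, where $\operatorname{div}M=0$ in $\mathbb R^2$ and
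$$a\partial_1M-\Delta M+\nabla\pi=\operatorname{div}F\ \text{ in }\Omega,\qquad M=-ae_1+\mathbb Qh\ \text{ in }\mathcal O .$$

Let $\zeta_0$ be smooth, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. The field
$$(-\partial_2,\partial_1)\big[ax_2\,\zeta_0(\log|x|/|\log a|)\big]$$
equals $-ae_1$ on $\mathcal O$. Its $L^2$ norm is $O(a^{1/2})$, and that of its gradient is $O(\eta a)$. The field $\mathbb Qh$ is solenoidal in $\mathcal O$, so it has a compactly supported solenoidal $H^1$ extension. Adding the two, we get a solenoidal field $M_0$ with the required values in $\mathcal O$ and
$$a\|M_0\|_2+\|\nabla M_0\|_2\lesssim\eta a+\|h\|_{\mathcal Y}.$$

Add $\varepsilon M$ to the equation, where $0<\varepsilon\le a^2$. The Lax–Milgram theorem gives a solution with $M-M_0\in H^1_0(\Omega)$. Test with $M-M_0$ and use $\int_{\mathbb R^2}\partial_1M\cdot M=0$. This gives
$$\sqrt\varepsilon\|M\|_2+\|\nabla M\|_2\lesssim J:=\eta a+\|h\|_{\mathcal Y}+\|F\|_2 .$$

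Normalize $\pi$ to have mean zero on $\Omega\cap B_{2R}$, so that its $L^2$ norm there is $O(J)$. Extend it by zero. The distribution $(\varepsilon+a\partial_1-\Delta)M+\nabla\pi-\operatorname{div}F$ is supported in $\overline{\mathcal O}$. Multiplying it by $\chi$, we write it as $f_0+\operatorname{div}F_0$, where $f_0,F_0$ are supported in $B_{2R}$ and are $O(J)$ in $L^2$. Hence, after a constant is added to $\pi$,
$$M=E^\varepsilon*\big(f_0+\operatorname{div}(F+F_0)\big),\qquad \pi=\Delta^{-1}\operatorname{div}\big(f_0+\operatorname{div}(F+F_0)\big).$$
By (2.7), $a^{2/3}\|M\|_{3,\infty}\lesssim J+a^{1/3}\|F\|_{3/2,\infty}$. Also $\|\pi\|_{L^2+L^3}\lesssim J$.

Pass to a weak limit as $\varepsilon\to0$, and apply (2.4) with $k=0,1,2$. This bounds $\|U\|_{\mathcal V}$ and $\|G\|_{\mathcal Y}$. The divergence of (4.1) is $\Delta G=\operatorname{div}\operatorname{div}F+a\partial_1\operatorname{div}h$, which completes (4.2).

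For uniqueness, test the homogeneous problem with $\chi(x/\ell)U$. By (2.3), each of $|U|^2$, $|U||\nabla U|$ and $|G||U|$ lies in some $L^q$ with $q\le2$. The cutoff errors therefore vanish as $\ell\to\infty$, and $\nabla U=0$. ∎

**Lemma 4.2.** *For a suitable $A$ and all small $a$, there is a steady solution satisfying (1.3).*

*Proof.* Let $\mathcal K$ be the set of triples $(\sigma,U,h)$ such that $U=-ae_1$ and $h=0$ on $\partial\Omega$, and
$$\|\sigma\|_{\mathcal Y}+\|U\|_{\mathcal V}\le A\eta a,\qquad\|h\|_{\mathcal Y}+\|\operatorname{div}h\|_{H^3}\le a^{3/2}.$$
This set is convex and compact in $L^2_{\rm loc}(\overline\Omega)$. It is nonempty for large $A$ by Lemma 4.1. In this proof $A\ge1$, constants are independent of $A$, and $a$ is so small that $A^2\eta\le1$.

Given a triple in $\mathcal K$, put $u=ae_1+U$ and $F=-(U+h)\otimes U$. By (2.3),
$$\|U\|_4+\|u\|_\infty+\|\nabla u\|_{H^3}\lesssim A\eta a^{1/2}.$$
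Since $\operatorname{div}F=-(U+h)\cdot\nabla U-U\operatorname{div}(U+h)$, we get
$$\|F\|_2+a^{1/3}\|F\|_{3/2,\infty}+\|\operatorname{div}F\|_{H^3}\lesssim A^2\eta^2a\le\eta a .$$
Let $(U',G)$ solve (4.1). The left-hand side of (4.2) is then $O(\eta a)$.

Let $\mathrm d(x)=\min(1,\operatorname{dist}(x,\partial\Omega))$. Interior estimates for the Laplacian, summed over balls of radius comparable to $\mathrm d$, give
$$\|\mathrm d\,\nabla^4G\|_2\lesssim\|\nabla^3G\|_2+\|\nabla^2\Delta G\|_2 .$$
Since $u$ vanishes on $\partial\Omega$, we have $|u|\lesssim A\eta a^{1/2}\mathrm d$. Therefore $\|\operatorname{div}(Gu)\|_{H^3}\lesssim A\eta^2a^{3/2}$. Also $\|P_2(\sigma)\|_{H^3}\lesssim a^2$.

Next solve
$$\phi+\nu\operatorname{div}(\phi u)=-\nu\operatorname{div}(Gu)-P_2(\sigma).$$
The flow of $u$ preserves $\Omega$. The group generated by $-\nu\operatorname{div}(\,\cdot\,u)$ has norm at most $\exp(C\|\nabla u\|_{H^3}|t|)$ on $H^3$. Its Laplace transform at $1$ gives the unique solution $\phi\in H^3$, and
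$$\|\phi\|_{H^3}+\|\operatorname{div}(\phi u)\|_{H^3}\lesssim A\eta^2a^{3/2}+a^2 .$$
Put $\sigma'=G+\phi$ and $h'=\sigma'u$. Then
$$\|\sigma'\|_{\mathcal Y}+\|U'\|_{\mathcal V}\le C\eta a,\qquad \|h'\|_{\mathcal Y}+\|\operatorname{div}h'\|_{H^3}\le C(A\eta^2a^{3/2}+a^2).$$

Fix $A\ge C$ and then take $a$ small. The map $(\sigma,U,h)\mapsto(\sigma',U',h')$ sends $\mathcal K$ into itself. It is continuous, by compactness and by uniqueness for the two linear problems. The Schauder–Tychonoff theorem gives a fixed point.

At the fixed point $h=\sigma u$, so $\operatorname{div}(\rho u)=0$ and $G=P(\rho)-P(1)-\nu\operatorname{div}u$. Equation (4.1) is then the steady momentum equation. ∎

From now on $A$ is fixed, and $(\rho_s,u_s)$ is *any* steady solution satisfying (1.3). Its conservative variables obey
$$
\|\Phi_s\|_{3,\infty}\lesssim\eta a^{1/3},\qquad\|\Phi_s\|_{W^{2,4}}\lesssim\eta a^{1/2},\qquad\|\nabla\Phi_s\|_{H^2}\lesssim\eta a. \tag{4.3}
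$$

## 5. An approximate solution of the starting problem

In this section time norms are taken over $(0,\infty)$, and
$$\mathcal Z=L^4_{t,x}\cap L^5_xL^2_t\cap L^\infty_xL^2_t .$$
Let $b\in\mathbb R^2$ satisfy $|b|\lesssim\eta a$. It will be chosen in Lemma 5.3. Let $\gamma_a$ be the Gaussian with Fourier transform $e^{-|\xi|^2/a^2}$.

### 5.1. The wake and the sound wave

**Lemma 5.1.** *There are solenoidal fields $W(x)$, $w(t,x)$ and a function $p(t,x)$ on $\mathbb R^2$ such that*
$$W=E*\big(b\gamma_a-\operatorname{div}(W\otimes W)\big),\qquad Dw-\Delta w+\nabla p+\operatorname{div}Q=0\quad(t\ge0),$$
*where $Q=(W+w)\otimes(W+w)-W\otimes W$. For $|\alpha|\le5$ they satisfy*
$$
|\partial^\alpha W|+|\partial^\alpha w|\lesssim\frac{\eta a}{\omega(ax)},\qquad\|\partial^\alpha w(\cdot,x)\|_{L^2_t}\lesssim\frac{\eta\langle ax\rangle^{1/2}}{\omega(ax)}\lesssim\eta,\tag{5.1}
$$
$$
\|W+w(0)\|_2\lesssim\eta,\qquad\|\nabla\partial^\alpha W\|_2+\|\partial^\alpha(\nabla w,Q,p)(t)\|_2\lesssim a,\tag{5.2}
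$$
$$
\|\partial^\alpha p\|_{\mathcal Z}+\|\partial^\alpha Dp\|_{L^2_{t,x}}+\|Dp\|_{\mathcal X'}\lesssim a^{3/5}.\tag{5.3}
$$
*Moreover, $\|\partial^\alpha(\nabla w,p)(t)\|_2\to0$ as $t\to\infty$.*

*Proof.* We use the scaling $aW(ax)$, $aw(a^2t,ax)$, $a^2p(a^2t,ax)$. The three norms of $p$ in $\mathcal Z$ acquire the factors $a$, $a^{3/5}$, $a$. The two norms of $Dp$ acquire $a^2$ and $a^{4/3}$. Derivatives give further positive powers of $a$. It therefore suffices to treat $a=1$, with $|b|\lesssim\eta$ and $\eta$ a small parameter.

**Step 1: a bilinear estimate.** For $t\in\mathbb R$ let
$$\varpi(t,x)=1+\inf_{s\ge\max(t,0)}d(s,x).$$
Then $\varpi\ge\omega$, with equality for $t\le0$. For $s\ge0$, subadditivity gives $\varpi(t,x)\le\varpi(t-s,y)+d(s,x-y)$. Define
$$\|f\|_*=\sum_{|\alpha|\le7}\ \sup_{\mathbb R\times\mathbb R^2}\varpi^{3/4}\big(\omega^{1/4}|\partial^\alpha f|+\omega|\nabla\partial^\alpha f|\big).$$
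Let $\|f\|_\circ\le\|f\|_*$ be the same norm with $\omega$ in place of $\varpi$. Put
$$\mathcal BF(t)=\int_0^\infty K(s,\cdot-se_1)*\operatorname{div}F(t-s)\,ds .$$
If $|F|\le\omega^{-1-\kappa}\varpi^{-3/4}$ with $\kappa\in\{\frac14,1\}$, then (2.6) gives
$$\varpi^{3/4}|\mathcal BF|\lesssim k_3*\omega^{-1-\kappa}+k_{9/4}*\omega^{-7/4-\kappa}\lesssim\omega^{-\kappa}.$$
Since $\mathcal B$ commutes with derivatives, it follows that
$$\|\mathcal B(f\otimes g)\|_*+\|\mathcal B(g\otimes f)\|_*\lesssim\|f\|_\circ\|g\|_* .$$
Likewise $\|\mathcal B(f\otimes g)\|_\circ\lesssim\|f\|_\circ\|g\|_\circ$, by (2.6) with $\beta=3$ and $\kappa=2,\frac{11}4$.

**Step 2: construction.** Let $\vartheta_0$ be smooth, equal to $0$ for $t\le-1$ and to $1$ for $t\ge0$. Set
$$
W_0=\int_0^\infty K(s+1,x-se_1)b\,ds,\qquad w_0=\int_0^\infty(\vartheta_0(t-s)-1)K(s+1,x-se_1)b\,ds .
$$
In the second integral $s\ge\max(t,0)$, so $1+d(s,x)\ge\max(\varpi(t,x),|s-x_1|)$. Hence $|\partial^\alpha w_0|\lesssim\eta\varpi^{-1}$ and $|\nabla\partial^\alpha w_0|\lesssim\eta\varpi^{-2}$. The same bounds hold for $W_0$ with $\omega$ in place of $\varpi$.

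By contraction there is a time-independent solution of $W=W_0-\mathcal B(W\otimes W)$ with $\|W\|_\circ\lesssim\eta$. A second contraction solves $w=w_0-\mathcal BQ$ with $\|w\|_*\lesssim\eta$. We start this iteration at $(\vartheta_0-1)W$. Every iterate then equals $-W$ for $t\le-1$.

Put $V=W+w$ and $p=-\Delta^{-1}\operatorname{div}\operatorname{div}Q$. The stated equations hold. The field $V$ vanishes for $t\le-1$ and solves
$$(D-\Delta)V=\mathbb P(\vartheta_0b\gamma_1-V\cdot\nabla V).$$
The right-hand side is $O(\eta)$ in $L^2$, so $\|V(0)\|_2\lesssim\eta$. The rest of (5.2) follows from $\omega^{-7/4}\in L^2$. The convergence statement follows from $\varpi\ge\sqrt t$ and dominated convergence.

**Step 3: time integrals.** For $t\ge0$ we have $\varpi\ge\max(\omega,t-x_1)$. Thus
$$\int_0^\infty\varpi^{-3/2}dt\lesssim\langle x\rangle\,\omega^{-3/2}\lesssim\omega^{1/2}.$$
This proves (5.1). It also gives, for $|\alpha|\le7$,
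$$|\partial^\alpha Q|\lesssim\omega^{-2},\qquad\|\partial^\alpha Q\|_{L^2_t}\lesssim\omega^{-1},\qquad\|\nabla\partial^\alpha Q\|_{L^2_t}\lesssim\omega^{-7/4}.$$
So $\partial^\alpha Q$, and hence $\partial^\alpha p$, is bounded in $L^4_{t,x}\cap L^5_xL^2_t$. Sobolev embedding in $x$ gives the $L^\infty_xL^2_t$ bound in (5.3).

**Step 4: the derivative $Dp$.** We have $\nabla\partial^\alpha w(0)\in L^2$ and $\nabla\partial^\alpha Q\in L^2_{t,x}$. The energy estimate for $(D-\Delta)w=-\mathbb P\operatorname{div}Q$ bounds $\nabla^2\partial^\alpha w$ in $L^2_{t,x}$. The equation then bounds $\partial^\alpha Dw$ in the same space.

Next, $|W\cdot\nabla W|\lesssim\omega^{-11/4}\in L^{6/5}$. The symbol $i\xi_1/(i\xi_1+|\xi|^2)$ is a Marcinkiewicz multiplier; see [5, Chapter VII]. The equation for $W$ therefore gives $\|\partial_1W\|_{6/5}\lesssim1$. Finally,
$$DQ=Dw\otimes V+V\otimes Dw+\partial_1W\otimes w+w\otimes\partial_1W .$$
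By (2.1), (5.1) and (5.2), $DQ$ is bounded in $\mathcal X'$ and $\partial^\alpha DQ$ is bounded in $L^2_{t,x}$. Applying Riesz transforms completes (5.3). ∎

Let $\zeta$ be smooth, radial, equal to $1$ near $0$, and supported in $|\xi|\le1/\nu$. Define the dipole $\Pi=(\Pi_0,\Pi')$ by
$$\widehat\Pi_0=-\frac{i\xi\cdot b\,\zeta(\xi)}{|\xi|^2-a^2\xi_1^2},\qquad\Pi'=-a\mathbb Q(\Pi_0e_1).$$

**Lemma 5.2.** *Let $\mathcal LY=0$ on $\mathbb R^+\times\mathbb R^2$, with $Y(0)=-\Pi$. Then $|\Pi|\lesssim a\langle x\rangle^{-1}$, and for every $\alpha$,*
$$\|\partial^\alpha Y\|_{\mathcal Z}+\sup_t\|\partial^\alpha Y(t)\|_{L^3\cap L^\infty}\lesssim a .$$
*If $\alpha\ne0$, then $\|\partial^\alpha Y(t)\|_2\lesssim a(1+t)^{-1/2}$.*

*Proof.* The momentum component of $Y$ remains a gradient. In the variable $y=x-ate_1$, the two relevant eigenvalues are
$$-\tfrac\nu2|\xi|^2\pm i|\xi|\big(1-\tfrac{\nu^2}4|\xi|^2\big)^{1/2}.$$
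Their spectral projections are symbols of order zero on $\operatorname{supp}\zeta$. So $\partial^\alpha Y$ is a sum of integrals $\int e^{i(y\cdot\xi\pm t|\xi|)}c_\pm(t,\xi)\,d\xi$, where $c_\pm$ is supported in $\operatorname{supp}\zeta$ and
$$|\partial_\xi^\beta c_\pm|\lesssim a|\xi|^{|\alpha|-1-|\beta|}e^{-t|\xi|^2/4}.$$
The fixed-time bounds follow from the Hausdorff–Young inequality.

By the standard stationary phase estimate for the planar wave kernel (see [18]), the dyadic piece $|\xi|\sim\ell\lesssim1$ is bounded by
$$Ca\ell\,\big(1+\ell(t+|y|)\big)^{-1/2}\big(1+\ell\,|t-|y||\big)^{-2}e^{-ct\ell^2}.$$
Summing over $\ell$ gives
$$|\partial^\alpha Y|\lesssim a(1+t+|y|)^{-1/2}\big(\sqrt{1+t}+|t-|y||\big)^{-1/2}.$$
At $t=0$ this is the bound on $\Pi$. It also gives $\|\partial^\alpha Y(t)\|_4^4\lesssim a^4(1+t)^{-3/2}$.

For fixed $x$, we have $t+|y|\sim t+|x|$, and $t\mapsto t-|y|$ has slope between $\frac12$ and $\frac32$. Hence
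$$\|\partial^\alpha Y(\cdot,x)\|_{L^2_t}^2\lesssim a^2\langle x\rangle^{-1}\log(2+|x|).$$
This function belongs to $L^{5/2}\cap L^\infty$. ∎

### 5.2. The far field of the steady flow

**Lemma 5.3.** *One can choose $b$, with $|b|\lesssim\eta a$, so that*
$$\|\Phi_s-(0,W)-\Pi\|_{L^2(\Omega)}\lesssim\eta .$$

*Proof.* We drop the subscript $s$. Extend $u$ by zero and $\sigma$ by the extension operator. Put $h=\sigma u$ and $F=-(U+h)\otimes U$. As in Lemma 4.1, on $\mathbb R^2$ we have
$$
\operatorname{div}(U+h)=0,\qquad a\partial_1U-LU+\nabla(\sigma+P_2(\sigma))=f_0+\operatorname{div}(F+F_0).\tag{5.4}
$$
Here $f_0,F_0$ are supported in $B_{2R}$ and are $O(\eta a)$ in $L^2$. We choose $b=\int f_0$.

**The density.** Take the divergence of the second equation and use $\operatorname{div}U=-a\partial_1\sigma-\operatorname{div}(\sigma U)$. This gives
$$(\Delta-a^2\partial_1^2)\sigma=\operatorname{div}f_0+\operatorname{div}\operatorname{div}F_1 .$$
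The entries of $F_1$ are linear combinations of those of $F$, $F_0$, $a\sigma U$, $\operatorname{div}U$ and $P_2(\sigma)$. Thus $\|F_1\|_2\lesssim a$. Since $\widehat f_0=b+O(a|\xi|)$, we obtain $\|\sigma-\Pi_0\|_2\lesssim a$. No polynomial can be added, because $\sigma\in L^3$. It follows that
$$h=a\Pi_0e_1+h_1,\qquad\|h_1\|_2\lesssim a,\qquad\mathbb QU=-\mathbb Qh=\Pi'-\mathbb Qh_1 .$$

**The velocity.** Applying $\mathbb P$ to (5.4) gives $\mathbb PU=E*(f_0+\operatorname{div}(F+F_0))$. Indeed, the difference of the two sides lies in $L^{3,\infty}$, and its Fourier transform is supported at the origin.

Let $X=U-W-\Pi'$. Subtracting the equation for $W$, we find $X=\mathcal TX+X_0$, where
$$
\begin{aligned}
\mathcal TX&=-E*\operatorname{div}\big((U+h)\otimes X+X\otimes(W+\Pi')\big),\\
X_0&=-\mathbb Qh_1+E*(f_0-b\gamma_a)+E*\operatorname{div}(F_0-F_2),\\
F_2&=(\Pi'+h)\otimes(W+\Pi')+W\otimes\Pi' .
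\end{aligned}
$$
By (2.7), $\mathcal T$ has norm $O(\eta)$ on both $L^{3,\infty}$ and $L^2$. Since $X\in L^{3,\infty}$, we have $X=\sum_{k\ge0}\mathcal T^kX_0$. It remains to show that $\|X_0\|_2\lesssim\eta$.

We have $|\widehat f_0-b\widehat\gamma_a|\lesssim\eta a\min(1,|\xi|/a)$. After rescaling $\xi$,
$$\|E*(f_0-b\gamma_a)\|_2^2\lesssim\eta^2\int\frac{\min(1,|\xi|^2)}{\xi_1^2+|\xi|^4}\,d\xi\lesssim\eta^2 .$$
Next, $|F_2|\lesssim|h_1|(|W|+|\Pi|)+|\Pi|^2+|\Pi||W|$. By (2.5),
$$\big\||\Pi||W|\big\|_{6/5}\lesssim a^{4/3}\big\||x|^{-1}\omega^{-1}\big\|_{6/5}\lesssim a^{4/3}.$$
Thus $\|F_0-F_2\|_{6/5,2}\lesssim a$, and (2.7) gives $\|X_0\|_2\lesssim\eta$. Finally $m=U+\sigma U$ with $\|\sigma U\|_2\lesssim a$, which proves the lemma. ∎

### 5.3. Estimate of the residual

Put
$$\Gamma=Y+(p,0),\qquad\Psi=(0,w)+\Gamma,\qquad[f]=\sum_{|\alpha|\le3}|\partial^\alpha f| .$$
We use one of the two backgrounds
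$$
\bar\Phi=\Phi_s\ \text{ with }\delta=0,\qquad\text{or}\qquad\bar\Phi=\Phi_s+(1-\chi)\Psi\ \text{ with }\delta=\eta.\tag{5.5}
$$
In both cases $\bar\Phi=(\bar\sigma,\bar m)$ defines $\bar\rho=1+\bar\sigma$, $\bar U=\bar m/\bar\rho$ and $\bar u=ae_1+\bar U$. Then $\bar u=0$ on $\partial\Omega$. The residual is
$$\mathcal R=(\mathcal R_0,\mathcal R')=\mathcal L\bar\Phi-(0,\operatorname{div}\mathcal N(\bar\Phi)).$$

**Lemma 5.4.** *Both backgrounds have the following properties.*

(B1) $\sup_t(\|\bar\Phi\|_{W^{2,4}}+\|\bar\Phi_t\|_\infty)\lesssim\eta$.

(B2) $[\bar\Phi]\le\Lambda_1(x)+\Lambda_2(x)+\Lambda_3(t,x)$, *where* $\|\Lambda_1\|_{3,\infty}+\|\Lambda_2\|_2\lesssim\eta a^{1/3}$ *and* $\|\Lambda_3\|_{L^4_{t,x}}\lesssim\eta$.

(B3) $\mathcal R=\operatorname{div}F_*+f_*$, *where the mass component of $F_*$ has zero flux through $\partial\Omega$, and*
$$\|F_*\|_{L^2H^1}+\|f_*\|_{L^2_{t,x}}+a^{-1/3}\|f_*\|_{\mathcal X'}+\|\mathcal R_0\|_{L^2H^2}+\|\mathcal R\|_{H^1_{t,x}}\lesssim\delta .$$

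*The second background also satisfies $\bar\Phi\in C^1([0,\infty);H^3)$ and $\|\bar\Phi(0)\|_{H^2}\lesssim\eta$. The difference $\bar\Phi-\Phi_s$ is bounded in $L^{3,\infty}$, and $\|\nabla(\bar\Phi-\Phi_s)(t)\|_{H^1}\to0$.*

*Proof.* Properties (B1) and (B2) follow from (4.3) and Lemmas 5.1 and 5.2, with
$$\Lambda_1=|\Phi_s|+\frac{C\eta a}{\omega(ax)},\qquad\Lambda_2=C\sum_{k=1}^3|\nabla^k\Phi_s|,\qquad\Lambda_3=C[\Gamma].$$
For the first background $\mathcal R=0$. We turn to the second.

Since $\mathcal L\Psi=(Dp,-\operatorname{div}Q)$, we may take
$$
\begin{aligned}
f_*&=(Dp,0)-\mathcal L(\chi\Gamma)-(0,\chi w_t),\\
F_*&=-\big(\chi w,\ \ ae_1\otimes\chi w-\mathbb S(\chi w)+Q+\mathcal N(\bar\Phi)-\mathcal N(\Phi_s)\big).
\end{aligned}
$$
The flux condition holds because $\operatorname{div}w=0$ in $\mathbb R^2$. The scaling in Lemma 5.1 gives $\|w_t\|_{L^\infty_xL^2_t}\lesssim a^2$. Hence $\|f_*\|_{\mathcal X'}\lesssim a^{3/5}\lesssim\eta a^{1/3}$. The other bounds for $Dp$ and for the terms containing $\chi$ follow directly from (5.1), (5.3) and Lemma 5.2.

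Write $\mathbf W=(0,W)$ and $\mathbf w=(0,w)$. Since $\mathcal N_0(0,m)=-m\otimes m$ and $\mathcal N_1(0,m)=0$, the remaining term is
$$Q+\mathcal N(\bar\Phi)-\mathcal N(\Phi_s)=I_0-\mathbb SI_1,$$
where
$$I_j=\mathcal N_j(\bar\Phi)-\mathcal N_j(\Phi_s)-\mathcal N_j(\mathbf W+\mathbf w)+\mathcal N_j(\mathbf W).$$
It suffices to prove $\|[I_j]\|_{L^2_{t,x}}\lesssim\eta$.

We have $\mathcal N_j(X+X')-\mathcal N_j(X)=\mathcal H_j(X,X')X'$, with $\mathcal H_j$ smooth and $\mathcal H_j(0,0)=0$. Therefore
$$
I_j=\mathcal H_j(\Phi_s,(1-\chi)\Psi)\big((1-\chi)\Gamma-\chi\mathbf w\big)+\big(\mathcal H_j(\Phi_s,(1-\chi)\Psi)-\mathcal H_j(\mathbf W,\mathbf w)\big)\mathbf w .
$$
The functions $\nabla\Phi_s$, $[W]$, $[w]$ and $[\Gamma]$ are bounded. The chain rule gives
$$
[I_j]\lesssim(|\Phi_s|+[w]+[\Gamma])[\Gamma]+(|\Phi_s-\mathbf W|+1_{B_{2R}})[w]+\sum_{k=1}^3|\nabla^k(\Phi_s,W)|\,([w]+[\Gamma]).
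$$
The first group is $O(a^{3/5})$ in $L^2_{t,x}$. Here we use the products $L^{10/3}_xL^\infty_t\cdot L^5_xL^2_t$ and $L^4_{t,x}\cdot L^4_{t,x}$.

In the other groups, split $\Phi_s-\mathbf W$ by Lemma 5.3. All terms except $|\Pi|[w]$ are then of the type $L^2_x\cdot L^\infty_xL^2_t$, and are $O(\eta)$. For the exceptional term, (5.1) and (2.5) give
$$\big\||\Pi|[w]\big\|_{L^2_{t,x}}^2\lesssim a^2\int\frac{\langle ax\rangle\,dx}{\langle x\rangle^2\omega(ax)^2}\lesssim a^2|\log a| .$$
This proves (B3).

Finally,
$$\bar\Phi(0)=(\Phi_s-\mathbf W-\Pi)+(p(0),W+w(0))-\chi\Psi(0).$$
This is $O(\eta)$ in $L^2$ by Lemma 5.3 and (5.2). By (4.3), (5.2) and Lemma 5.2, $\|\nabla\bar\Phi(0)\|_{H^2}\lesssim a$. The same bounds and the equation for $w$ give $\Psi_t\in C_tH^3$.

The function $\Psi(t)$ is bounded in $L^{3,\infty}$, and $\|\nabla\Psi(t)\|_{H^1}\to0$. By (2.3) it also tends to zero uniformly. This proves the last assertion. ∎

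## 6. Upper bounds for the energy functionals

Fix one of the backgrounds (5.5). Let $(\rho,u)$ be a strong solution on $[0,T]$ with $z(0)\in H^2$. Throughout this section $N\le N_0$, where $N_0$ is a small fixed constant. We abbreviate
$$\mathcal M=\|z(0)\|_{H^2}+\delta+(\eta+N)N .$$

We need the perturbation equations in two forms. The difference $\psi=\Phi-\bar\Phi=(\theta,n)$, where $n=\rho v+\theta\bar U$, satisfies
$$
\mathcal L\psi=\operatorname{div}\mathcal F-f_*,\qquad\mathcal F=(0,\mathcal N(\Phi)-\mathcal N(\bar\Phi))-F_*,\qquad n|_{\partial\Omega}=-a\theta e_1.\tag{6.1}
$$
Note that $|\psi|\sim|z|$ pointwise. The function $z=(\theta,v)$ satisfies
$$
\theta_t+u\cdot\nabla\theta+\operatorname{div}v=f,\qquad v_t-Lv+\nabla\theta=g,\qquad v|_{\partial\Omega}=0,\tag{6.2}
$$
where
$$
\begin{aligned}
f={}&-\sigma\operatorname{div}v-\theta\operatorname{div}\bar U-v\cdot\nabla\bar\sigma-\mathcal R_0,\\
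g={}&-u\cdot\nabla v-v\cdot\nabla\bar U+(\rho^{-1}-1)Lv+(\rho^{-1}-\bar\rho^{-1})L\bar U\\
&-\nabla(H(\sigma)-H(\bar\sigma))-\widetilde{\mathcal R}.
\end{aligned}
$$
Here $H(\sigma)=\int_0^\sigma\big(\frac{P'(1+s)}{1+s}-1\big)ds$ and $\widetilde{\mathcal R}=(\mathcal R'-\bar U\mathcal R_0)/\bar\rho$.

Commutators with $u\cdot\nabla$ will be bounded by
$$\mathfrak c=(|u|+|\nabla u|)(|\nabla\theta|+|\nabla^2\theta|)+|\nabla^2u||\nabla\theta| .$$
We collect the sources in
$$\mathcal S=\|f\|_{L^2H^2}+\|g\|_{L^2H^1}+\|g\|_{L^\infty L^2}+\|g_t\|_{L^2H^{-1}}+\|\mathfrak c\|_{L^2_{t,x}} .$$

### 6.1. Estimates for the nonlinear terms

**Lemma 6.1.** *We have*
$$\mathcal S+\|\mathcal F\|_{L^2H^1}+\|n-v\|_{L^2H^2}+\|(n-v)_t\|_{L^2_{t,x}}\lesssim\delta+(\eta+N)N .$$

*Proof.* The critical terms are those in which $z$ is not differentiated. By (2.2),
$$\|z\|_{\mathcal X}+\|z\|_{L^\infty_xL^2_t}\lesssim a^{-1/3}N.\tag{6.3}$$
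Ladyzhenskaya's inequality gives $\|z\|_{L^4_{t,x}}\lesssim N$. Thus (B2) and (2.1) yield
$$\big\|[\bar\Phi]\,|z|\big\|_{L^2_{t,x}}\lesssim\eta N.\tag{6.4}$$

Define
$$
\begin{aligned}
\Xi={}&[\bar\Phi]|z|+|z|^2+|\nabla v||\nabla^2\theta|+(|\nabla^2\bar\Phi|+|\nabla z|)(|\nabla z|+|\nabla^2v|+|z_t|)\\
&+(a+|\bar\Phi|+|\nabla\bar\Phi|+|\bar\Phi_t|+|z|)(|\nabla z|+|\nabla^2z|+|\nabla^3v|+|z_t|+|\nabla v_t|).
\end{aligned}
$$
We estimate the last three products in $L^2L^\infty\cdot L^\infty L^2$, $L^\infty L^4\cdot L^2L^4$ and $L^\infty L^\infty\cdot L^2L^2$, respectively. With (B1) and (6.4), this gives
$$\|\Xi\|_{L^2_{t,x}}\lesssim(\eta+N)N .$$

Each of $n-v$, $\ \mathcal N_j(\Phi)-\mathcal N_j(\bar\Phi)$ and $H(\sigma)-H(\bar\sigma)$ has the form $\mathcal H(\bar\Phi,z)z$, with $\mathcal H$ smooth and $\mathcal H(0,0)=0$. By the chain rule, the following are pointwise $\lesssim\Xi$:

- each such function, its spatial derivatives up to order two, and its time derivative;
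- $\nabla^k(f+\mathcal R_0)$ for $k\le2$, and $\nabla^k(g+\widetilde{\mathcal R})$ for $k\le1$;
- the function $\mathfrak c$.

Moreover,
$$
\begin{aligned}
(g+\widetilde{\mathcal R})_t={}&\operatorname{div}\big((\rho^{-1}-1)\mathbb Sv_t\big)-\nabla\partial_t(H(\sigma)-H(\bar\sigma))\\
&+O\big(\Xi+|\nabla\theta||\nabla v_t|+|\theta_t||\nabla^2v|\big).
\end{aligned}
$$
The expressions under $\operatorname{div}$ and $\nabla$ are $O(\Xi)$. The last two products are $O(N^2)$ in $L^2L^{4/3}\subset L^2H^{-1}$.

At each fixed time, (B1) gives $\|g+\widetilde{\mathcal R}\|_2\lesssim(\eta+\|z\|_{H^2})\|z\|_{H^2}$. Finally, (B1) and (B3) give $\|\widetilde{\mathcal R}\|_{H^1(\mathbb R^+\times\Omega)}\lesssim\delta$, and hence $\|\widetilde{\mathcal R}\|_{L^\infty L^2}\lesssim\delta$. ∎

### 6.2. The basic energy

**Lemma 6.2.** *We have $\mathcal E_0\lesssim\mathcal M^2+\mathcal MN$.*

*Proof.* Multiply (6.1) by $\psi$ and integrate over $\Omega$. With $\mathbf n$ the outer normal, this gives
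$$
\begin{aligned}
\frac12\frac d{dt}\|\psi\|_2^2+\int_\Omega\mathbb Sn:\nabla n={}&-\int_\Omega(\mathcal F:\nabla\psi+f_*\cdot\psi)\\
&+\int_{\partial\Omega}\Big(\mathbf n\cdot(\mathbb Sn)n+\mathbf n\cdot\mathcal F\psi-\theta\,n\cdot\mathbf n-\frac a2|\psi|^2\mathbf n_1\Big).
\end{aligned}
$$
We integrate in time. By Lemma 6.1, (B3), (2.1) and (6.3), the two interior terms are $\lesssim\mathcal M(N+\mathcal M)$.

The mass component of $\mathcal F$ has zero flux. In its boundary term we may therefore subtract from $\theta$ its mean over $\Omega\cap B_{2R}$. The trace and Poincaré inequalities bound this term by $C\delta N$.

In all other boundary terms we use $|n|=a|\theta|$. By (6.3) they are
$$\lesssim a\|\theta\|_{L^\infty_xL^2_t}\big(\|\theta\|_{L^\infty_xL^2_t}+\|(\nabla n,\mathcal F)\|_{L^2H^1}\big)\lesssim a^{1/3}N(N+\mathcal M)\lesssim\mathcal MN .$$
Since $\mathbb Sn:\nabla n\ge|\nabla n|^2$ and $\|\nabla(n-v)\|_{L^2_{t,x}}\lesssim\mathcal M$, the lemma follows. ∎

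### 6.3. Dissipation of the density and of higher derivatives

**Lemma 6.3.** *Every strong solution of (6.2) with $u|_{\partial\Omega}=0$ satisfies*
$$\mathcal E_1\lesssim\mathcal E_0+\|z(0)\|_{H^2}^2+\mathcal S^2 .$$

*Proof.* Denote the right-hand side by $\mathcal J$.

**Part 1: time derivatives.** The first equation gives $\|\theta_t\|_{L^2_{t,x}}^2\lesssim\mathcal J$. Multiplying the second by $v_t$ gives
$$\|v_t\|_2^2+\frac d{dt}\int\Big(\frac12\mathbb Sv:\nabla v-\theta\operatorname{div}v\Big)=\int(g\cdot v_t-\theta_t\operatorname{div}v).$$
Thus $\|v_t\|_{L^2_{t,x}}^2+\|\nabla v\|_{L^\infty L^2}^2\lesssim\mathcal J$.

Next test $v_{tt}-Lv_t=g_t-\nabla\theta_t$ with $v_t\in H^1_0$. Since $\|v_t(0)\|_2^2\lesssim\mathcal J$, we get
$$\|v_t\|_{L^\infty L^2}^2+\|v_t\|_{L^2H^1}^2\lesssim\mathcal J .$$

Put $g_1=g-v_t$ and $\beta(t)=\|g_1\|_{H^1}+\|\nabla v\|_{H^1}$. Then
$$-Lv+\nabla\theta=g_1,\qquad\|\nabla\theta\|_2\lesssim\beta,\qquad\|g_1\|_{L^2H^1}^2\lesssim\mathcal J.\tag{6.5}$$

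**Part 2: estimate of $\Delta\theta$.** The divergence of (6.5) is the effective viscous flux identity $\Delta(\theta-\nu\operatorname{div}v)=\operatorname{div}g_1$. Hence
$$(\partial_t+u\cdot\nabla+\nu^{-1})\Delta\theta=\nu^{-1}\operatorname{div}g_1+\Delta f+O(\mathfrak c).$$
Multiplying by $\Delta\theta$, we obtain
$$\frac d{dt}\|\Delta\theta\|_2^2+c\|\Delta\theta\|_2^2\lesssim\beta^2+\|f\|_{H^2}^2+\|\mathfrak c\|_2^2.\tag{6.6}$$
Here and in Part 3, the transport identity is justified by Friedrichs' lemma, since $u\in L^2W^{1,\infty}$ vanishes on $\partial\Omega$.

**Part 3: estimate of $Z^2\theta$.** Applying $Z^2$ to (6.2) and (6.5) gives
$$(\partial_t+u\cdot\nabla)Z^2\theta+\operatorname{div}Z^2v=f_Z,\qquad-LZ^2v+\nabla Z^2\theta=g_Z .$$
The commutators of $Z^2$ with $\nabla$ and $L$ have orders two and three, and they contain no term of order zero. Therefore
$$\|f_Z\|_2\lesssim\beta+\|f\|_{H^2}+\|\mathfrak c\|_2,\qquad\|g_Z\|_{H^{-1}}\lesssim\beta .$$
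Nečas' inequality $\|\phi\|_2\lesssim\|\phi\|_{H^{-1}}+\|\nabla\phi\|_{H^{-1}}$ on $\Omega\cap B_{2R}$ gives
$$\|Z^2\theta\|_2\lesssim\|\nabla Z^2v\|_2+\beta .$$
Test the two equations with $Z^2\theta$ and $Z^2v\in H^1_0$. The coupling terms cancel, and
$$\frac12\frac d{dt}\|Z^2\theta\|_2^2+\|\nabla Z^2v\|_2^2\lesssim\beta\|\nabla Z^2v\|_2+(\beta+\|f\|_{H^2}+\|\mathfrak c\|_2)\|Z^2\theta\|_2 .$$
By Young's inequality, (6.6) also holds with $Z^2\theta$ in place of $\Delta\theta$.

**Part 4: conclusion.** Let $\mathcal G=\|\Delta\theta\|_2^2+\|Z^2\theta\|_2^2$. Proposition 2.1, (6.5) and (2.4) give
$$\|\nabla\theta\|_{H^1}^2+\|\nabla v\|_{H^2}^2\lesssim\mathcal G+\beta^2 .$$
By interpolation, $\beta^2\le\varepsilon\|\nabla v\|_{H^2}^2+C_\varepsilon(\|\nabla v\|_2^2+\|g_1\|_{H^1}^2)$. Taking $\varepsilon$ small, we arrive at
$$
\mathcal G'+c\big(\mathcal G+\|\nabla\theta\|_{H^1}^2+\|\nabla v\|_{H^2}^2\big)\lesssim\|\nabla v\|_2^2+\|g_1\|_{H^1}^2+\|f\|_{H^2}^2+\|\mathfrak c\|_2^2.\tag{6.7}
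$$
The time integral of the right-hand side is $O(\mathcal J)$.

Three norms in $\mathcal E_1$ remain. Proposition 2.1 and interpolation give $\|\theta\|_{H^2}^2\lesssim\mathcal G+\|\theta\|_2^2$. The norm $\|v\|_{L^\infty H^2}$ is controlled by (6.5) and (2.4). The norm $\|\theta_t\|_{L^2H^1}$ is controlled by the first equation in (6.2). ∎

### 6.4. The critical space-time norm

**Lemma 6.4.** *We have $\mathcal E_2\lesssim\mathcal E_1+\mathcal M^2$. If the solution is global and $N(\infty)\le N_0$, then $\|z(t)\|_{H^2}\to0$ as $t\to\infty$.*

*Proof.* Extend $\psi$ to $\mathbb R^2$, and put $F^\sharp=\mathcal F+(0,\mathbb Sn)$. By (6.1), in the whole plane,
$$
(D+\mathcal A)\psi=\operatorname{div}\big((1-\chi)F^\sharp\big)+\big\{\nabla\chi\cdot F^\sharp+\chi(D+\mathcal A)\psi\big\}-(1-\chi)f_* .
$$
The term in braces is supported in $B_{2R}$. Its $L^2_{t,x}$ norm is
$$\lesssim\|(\mathcal F,\nabla\psi,\psi_t)\|_{L^2_{t,x}}\lesssim\mathcal E_1^{1/2}+\mathcal M,$$
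by Lemma 6.1. No undifferentiated $\theta$ appears here, because we extended $\psi$ rather than cutting it off. Lemma 3.1 and (B3) now give the estimate.

Suppose that the solution is global with $N(\infty)\le N_0$. Lemma 3.1 also gives $\|z(t)\|_2\to0$. The right-hand side of (6.7) is integrable on $(0,\infty)$, so $\mathcal G(t)\to0$. Hence $\|\theta(t)\|_{H^2}\to0$. Finally, $\nabla v\in L^2(0,\infty;H^2)$ and $\nabla v_t\in L^2(0,\infty;L^2)$ imply $\|\nabla v(t)\|_{H^1}\to0$. ∎

## 7. Proof of Theorem 1.1

*Proof of Theorem 1.1.* Lemmas 6.1–6.4 give
$$\mathcal E_0\lesssim\mathcal M^2+\mathcal MN,\qquad\mathcal E_1\lesssim\mathcal E_0+\mathcal M^2,\qquad\mathcal E_2\lesssim\mathcal E_1+\mathcal M^2 .$$
Hence $N\lesssim\mathcal M$. In other words, as long as $N(T)\le N_0$,
$$N(T)\le C_*\big(\|z(0)\|_{H^2}+\delta\big)+C_*\big(\eta+N(T)\big)N(T),$$
where $C_*$ is independent of $a$ and $T$.

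Decrease $N_0$ and $a_0$ so that $C_*(\eta+N_0)\le\frac12$. The function $N(T)$ is continuous, and $N(0)\lesssim\|z(0)\|_{H^2}+\delta$ by (6.2). By a bootstrap argument and the local theory, there is $\epsilon_1>0$, independent of $a$, with the following property. If $\|z(0)\|_{H^2}+\delta\le\epsilon_1$, then the solution is global and
$$N(\infty)\le2C_*\big(\|z(0)\|_{H^2}+\delta\big)\le N_0 .$$
Lemma 6.4 then gives $\|z(t)\|_{H^2}\to0$.

For (ii), take the first background in (5.5), for which $\delta=0$.

For (iii), take the second. Lemma 5.4 gives $\|z(0)\|_{H^2}+\delta\le\epsilon_0+C\eta$, which is at most $\epsilon_1$ when $\epsilon_0$ and $a_0$ are small. So the solution is global. The function $\Phi-\Phi_s=\psi+(\bar\Phi-\Phi_s)$ is bounded in $L^{3,\infty}$, and its gradient tends to zero in $H^1$. By (2.3) and interpolation, it tends to zero in $L^q$ for $3<q\le\infty$. Since $U=m/(1+\sigma)$, this proves (1.4).

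Existence in (i) is Lemma 4.2. The proof of (iii) applies to every steady solution satisfying (1.3). Each of them is therefore the limit of the unique strong solution with data $(1,a(1-\chi)e_1)$. This proves uniqueness. ∎

*Proof of Corollary 1.2.* On $[0,T_0]$ take $\bar\rho=1$ and $\bar u=a\vartheta(t)(1-\chi)e_1$. Then $z$ solves (6.2) with $z(0)=0$ and
$$
\begin{aligned}
f&=-\theta\operatorname{div}v-\rho\operatorname{div}\bar u,\\
g&=a\vartheta'\chi e_1-u\cdot\nabla u+\rho^{-1}L\bar u+(\rho^{-1}-1)Lv-\nabla H(\theta).
\end{aligned}
$$
In this proof constants may depend on $\vartheta$ and $T_0$. The spatial derivatives of $\bar u$ are compactly supported and of size $O(a)$. The product estimates in Lemma 6.1 therefore give $\mathcal S\lesssim a+\mathcal E_1$ on $[0,T]$, for $T\le T_0$, as long as $\mathcal E_1$ is small.

Testing (6.2) with $z$ gives $\mathcal E_0\lesssim\mathcal S^2$. By Lemma 6.3,
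$$\mathcal E_1\lesssim(a+\mathcal E_1)^2 .$$
For small $a$, the solution thus exists on $[0,T_0]$ and satisfies $\|(\rho-1,u-ae_1)(T_0)\|_{H^2}\lesssim a$. For $t\ge T_0$ it solves (1.1), so Theorem 1.1(iii) applies. ∎
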